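\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{rr}{Reduction Rule}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\lo}{\mu^{-}}
\newcommand{\hi}{\mu^{+}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}
\newcommand{\minBSM}{\textup{\textsc{Above-Min BSM}}}
\newcommand{\FBSM}{\textup{\textsc{Above-Min FBSM}}}
\newcommand{\BC}{\textup{\textsc{Balanced Closure}}}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\tot}{sum}
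\DeclareMathOperator{\cnt}{cnt}

\newcommand{\problem}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\\ #2\end{minipage}}\par\medskip}

\begin{document}

\title{Balanced Stable Marriage: The Kernel Exponent is Three Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{Balanced Stable Marriage} problem asks for a stable matching in which neither the men nor the women have total dissatisfaction above $k$. Gupta, Roy, Saurabh and Zehavi parameterized it by the amount $t$ by which $k$ exceeds the smaller of the two one-sided optima. They obtained a kernel with $\OO(t)$ people and $\OO(t^2)$ acceptable pairs, and an $\OO^*(8^t)$-time algorithm. We give a kernel of size $t^{3/2+o(1)}$, and prove that the exponent $3/2$ is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We also solve the problem in time $\OO^*(1.381^t)$, and show that time $\OO^*(2^{t^{1-\epsilon}})$ is attainable for some $\epsilon>0$ if and only if the Satisfiability Hypothesis of Stearns and Hunt fails. The main tools are an exchange argument in the lattice of stable matchings and a reduction of almost linear size from 3-SAT.
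\end{abstract}

\section{Introduction}\label{sec:intro}

A two-sided market may have exponentially many stable outcomes, and its two sides have opposite interests in the choice among them. How to make this choice is one of the basic algorithmic questions about matching under preferences; see the books \cite{GI89,Manlove13}.

An instance of \textsc{Stable Marriage} has a set $M$ of men and a set $W$ of women. Certain man--woman pairs are \emph{acceptable}, and every person orders his or her acceptable partners in a strict \emph{preference list}. We write $p_m(w)$ for the position of $w$ in the list of $m$, counted from $1$, and $p_w(m)$ for the position of $m$ in the list of $w$. A \emph{matching} $\mu$ is a set of disjoint acceptable pairs, and $\mu(z)$ is the partner of the person $z$. An acceptable pair \emph{blocks} $\mu$ if each of its members is unmatched or prefers the other member to his or her partner. A matching that no pair blocks is \emph{stable}. Gale and Shapley \cite{GS62} proved that there is a stable matching $\mu_M$ that is best for all men simultaneously, and a stable matching $\mu_W$ that is best for all women.

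The dissatisfaction of the two sides is measured by
\[c_M(\mu)=\sum_{(m,w)\in\mu}p_m(w)\qquad\text{and}\qquad c_W(\mu)=\sum_{(m,w)\in\mu}p_w(m).\]
A stable matching minimizing $c_M+c_W$ can be found in polynomial time \cite{ILG87}, but it may put nearly all of the cost on one side. \textsc{Balanced Stable Marriage} (BSM) minimizes $\max\{c_M,c_W\}$ instead. Feder \cite{Feder95} showed that this is NP-hard and gave a $2$-approximation. The problem is fixed-parameter tractable in the treewidth of the rotation digraph and W[1]-hard in the treewidth of the graph of acceptable pairs \cite{GSZ17}.

Gupta, Roy, Saurabh and Zehavi \cite{GRSZ} compared the target value $k$ with the lower bounds $O_M=c_M(\mu_M)$ and $O_W=c_W(\mu_W)$. This gives two parameters,
\[t=k-\min\{O_M,O_W\}\qquad\text{and}\qquad s=k-\max\{O_M,O_W\}\le t .\]
They proved that BSM is W[1]-hard with respect to $s$. With respect to $t$, they gave a kernel with at most $3t$ men, at most $3t$ women and lists of length at most $2t+1$, and an algorithm with running time $\OO^*(8^t)$. Their bound on the size of the kernel is thus quadratic in $t$. To our knowledge, neither the kernel nor the algorithm has been improved since.

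\paragraph{Our Contribution.}
We determine the optimal exponent of $t$ in the kernel size of the following problem.

\problem{\textsc{Above-Min Balanced Stable Marriage} (\minBSM)}{\textbf{Input:} Sets $M$ and $W$ with preference lists, and an integer $k\ge0$.\\
\textbf{Question:} Is there a stable matching $\mu$ with $c_M(\mu)\le k$ and $c_W(\mu)\le k$?\\
\textbf{Parameter:} $t=k-\min\{O_M,O_W\}$.}

The precise answer involves both parameters of \cite{GRSZ}. It is $t\sqrt s$, up to a factor $t^{o(1)}$, across the range of $s$. Our results are the following.
\begin{itemize}
\item In Section \ref{sec:kernel} we show that \minBSM\ has a kernel of size $(t\sqrt s)^{1+o(1)}\le t^{3/2+o(1)}$. We also give a kernel that retains the bounds of \cite{GRSZ} on people and lists, increases neither $s$ nor $t$, and can be encoded in $\OO(t\sqrt s\log t)$ bits.
\item In Section \ref{sec:alg} we solve \minBSM\ in time $\OO^*(1.381^{(s+t)/2})$, and hence in time $\OO^*(1.381^t)$. We further show that a running time $\OO^*(2^{t^{1-\epsilon}})$ is possible exactly if the Satisfiability Hypothesis fails. Two recent preprints \cite{OpenAI26,Claude26} announce subexponential algorithms for 3-SAT. Conditional on the announced running time, we solve \minBSM\ in time $\OO^*(2^{o(t)})$. Nothing else in this paper depends on these preprints.
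\item In Section \ref{sec:hardness} we rule out kernels with $\OO(t^{3/2-\epsilon})$ bits, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. More generally, we rule out $\OO(t^{1+\theta/2-\epsilon})$ bits for the instances with $s\le t^\theta$, for every rational $0<\theta\le1$. We also reduce 3-SAT with $m$ clauses to BSM instances of size $m^{1+o(1)}$. This reduction is used both in the first kernel above and in the lower bound on the running time.
\end{itemize}

The two kernels are different. The first writes out every list in full, but its parameter may be as large as its size. The second does not increase the parameter, but its encoding abbreviates runs of consecutively numbered people. The lower bound holds for every encoding, and so applies to both. We do not know whether a single kernel can have both advantages.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The set of stable matchings of an instance $\I$ is $\SM(\I)$. The \emph{size} of $\I$ is the number of people plus the number of acceptable pairs. We put
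\[a(\mu)=c_M(\mu)-O_M,\qquad b(\mu)=c_W(\mu)-O_W,\qquad A=k-O_M,\qquad B=k-O_W .\]
Thus $s=\min\{A,B\}$ and $t=\max\{A,B\}$. We call $A$ and $B$ the \emph{budgets}. A \emph{solution} is a stable matching $\mu$ with $a(\mu)\le A$ and $b(\mu)\le B$.

\paragraph{Parameterized Complexity.}
We follow \cite{Cygan15}. A \emph{kernel} is a polynomial-time algorithm that outputs an equivalent instance of the same problem, whose size and parameter are bounded by a function of the input parameter. A \emph{compression} may output an instance of any fixed language. A reduction rule is \emph{safe} if it preserves the answer. Returning \Yes\ or \No\ means returning a trivial instance with that answer. The notation $\OO^*$ suppresses factors polynomial in the input length.

The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH90} can be stated as follows: there is no $\epsilon>0$ for which 3-SAT with $m$ clauses is solvable in time $2^{\OO(m^{1-\epsilon})}$. See \cite{MIT26} for this formulation and its equivalence with the so-called Weak ETH. The algorithms announced in \cite{OpenAI26,Claude26} are consistent with SH.

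\paragraph{The Functional Variant.}
As in \cite{GRSZ}, we use the more general problem \FBSM, in which each person $z$ assigns distinct positive integers $f_z(\cdot)$ to his or her acceptable partners. These values need not be consecutive. They replace the positions $p_z(\cdot)$ in all definitions, and the list of $z$ is ordered by increasing value. Deleting an acceptable pair from a functional instance leaves all other values unchanged.

\paragraph{Closed Sets.}
Let $D$ be an acyclic digraph with vertex set $R$. A set $S\subseteq R$ is \emph{closed} if it contains all in-neighbors of its members. The following is a form of the partially ordered knapsack problem. The weight of a set is the sum of the weights of its members.

\problem{\BC}{\textbf{Input:} An acyclic digraph $D$ on $R$, weights $a,b:R\to\mathbb Z_{\ge0}$, and integers $A,B$.\\
\textbf{Question:} Is there a closed set $S$ with $a(S)\le A$ and $b(R\setminus S)\le B$?}

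\paragraph{Known Results.}
Stability depends only on the order of the lists, so the facts below also apply to functional instances. For stable matchings $\mu$ and $\nu$, write $\mu\preceq\nu$ if every matched man weakly prefers $\mu$ to $\nu$.

\begin{proposition}[\cite{GS62,GS85,GI89}]\label{prop:lattice}
All stable matchings match the same people. They form a lattice under $\preceq$, whose least element $\mu_M$ and greatest element $\mu_W$ are computable in polynomial time. The meet $\mu\wedge\nu$ gives every man the better of his two partners and every woman the worse of hers. The join $\mu\vee\nu$ does the opposite.
\end{proposition}

Consequently, $a$ and $b$ take nonnegative integer values on stable matchings, $a$ is strictly increasing, and $b$ is strictly decreasing. Moreover,
\begin{equation}\label{eq:modular}
a(\mu\wedge\nu)+a(\mu\vee\nu)=a(\mu)+a(\nu),\qquad b(\mu\wedge\nu)+b(\mu\vee\nu)=b(\mu)+b(\nu).
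\end{equation}

\begin{proposition}[\cite{ILG87,GI89}]\label{prop:weight}
Given rational weights on the acceptable pairs, a stable matching of minimum weight can be computed in polynomial time.
\end{proposition}

\begin{proposition}[\cite{IL86,GI89}]\label{prop:rot}
An instance of \minBSM\ can be transformed in polynomial time into an equivalent instance of \BC\ with the same budgets, in which all weights are at least $2$.
\end{proposition}

In Proposition \ref{prop:rot}, $D$ is the rotation digraph, whose closed sets correspond bijectively to the stable matchings. Eliminating a rotation $\rho$ raises $c_M$ by a fixed amount $a(\rho)$ and lowers $c_W$ by a fixed amount $b(\rho)$. Both are at least $2$ because a rotation involves at least two men and two women.

\section{Kernel}\label{sec:kernel}

This section is devoted to the following theorem. Instances with $s\le1$ are solved outright by Reduction Rule \ref{rr:small}, so the bounds are stated for $s\ge2$.

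\begin{theorem}\label{thm:kernel}
\minBSM\ admits each of the following kernels.
\begin{enumerate}
\item[(a)] A kernel of size $(t\sqrt s)^{1+o(1)}$, and in particular of size at most $t^{3/2+o(1)}$.
\item[(b)] A kernel that increases neither $s$ nor $t$, has at most $s+2t$ men, at most $s+2t$ women and lists of length at most $s+t+1$, and can be encoded in $\OO(t\sqrt s\log t)$ bits.
\end{enumerate}
\end{theorem}

\subsection{The Functional Problem}

Both parts are derived from the next lemma.

\begin{lemma}\label{lem:functional}
\FBSM\ admits a kernel that increases neither $s$ nor $t$ and has at most $s+t$ men, at most $s+t$ women and at most $9t\sqrt s$ acceptable pairs, with all preference values in $[t+1]$.
\end{lemma}

The proof has three steps: trimming the lists, bounding the number of people, and deleting remote pairs. The first two adapt rules of \cite{GRSZ}. The third is new, and is responsible for the subquadratic size. All notation refers to the current instance $\I$, and $\J$ denotes the result of applying a rule. No step increases $s$ or $t$, so bounds in terms of the current values imply the claimed ones.

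\paragraph{Trimming the Lists.}
We apply the following two rules exhaustively, giving priority to the first.

\begin{rr}\label{rr:small}
If $s\le1$, return \Yes\ if $\mu_M$ or $\mu_W$ is a solution, and \No\ otherwise.
\end{rr}

Two distinct stable matchings match the same people, so they differ on at least two men and two women. Hence $a(\mu)\le1$ forces $\mu=\mu_M$, and $b(\mu)\le1$ forces $\mu=\mu_W$. The rule is therefore safe.

\begin{rr}\label{rr:trim}
Let $m$ be a man matched by $\mu_M$, and let $w$ be the last woman on his list. If $w\ne\mu_W(m)$ or $f_m(w)-f_m(\mu_M(m))>A$, delete the pair $(m,w)$. Apply the symmetric rule to women, with $\mu_M$ and $\mu_W$ exchanged and $B$ in place of $A$.
\end{rr}

\begin{lemma}
Reduction Rule \ref{rr:trim} is safe and increases neither budget.
\end{lemma}

\begin{proof}
Under either condition, $(m,w)$ belongs neither to $\mu_M$ nor to any solution. Every stable matching of $\I$ that avoids $(m,w)$ remains stable in $\J$, and this includes $\mu_M$. By Proposition \ref{prop:lattice}, every $\nu\in\SM(\J)$ therefore matches $m$. He prefers $\nu(m)$ to $w$, so $\nu$ is stable in $\I$. Thus $\SM(\J)$ consists exactly of the members of $\SM(\I)$ that avoid $(m,w)$. Their costs are unchanged, so the solutions are the same, and the minima $O_M$ and $O_W$ do not decrease.
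\end{proof}

\begin{lemma}\label{lem:ends}
Suppose that neither rule applies. Then the people unmatched by $\mu_M$ have empty lists. The list of a matched man $m$ begins with $\mu_M(m)$ and ends with $\mu_W(m)$. The list of a matched woman $w$ begins with $\mu_W(w)$ and ends with $\mu_M(w)$.
\end{lemma}

\begin{proof}
The claims about last entries follow from Reduction Rule \ref{rr:trim}. Suppose that $(m,w)$ is acceptable and that $m$ is unmatched or prefers $w$ to $\mu_M(m)$. Since $\mu_M$ is stable, $w$ is matched and prefers $\mu_M(w)$ to $m$. This is impossible, as $\mu_M(w)$ is last on her list. The argument for women is symmetric.
\end{proof}

\paragraph{Bounding the Number of People.}
From now on each step is performed once, and earlier rules are not revisited. Exchanging the two sides if necessary, assume that $A=s$ and $B=t$. Following \cite{GRSZ}, call a matched person $z$ \emph{sad} if $\mu_M(z)\ne\mu_W(z)$. There are equally many sad men and sad women.

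\begin{rr}\label{rr:sad}
If there are no sad men, return \Yes. If there are more than $s+t$, return \No.
\end{rr}

\begin{lemma}
Reduction Rule \ref{rr:sad} is safe.
\end{lemma}

\begin{proof}
In the first case $\mu_M=\mu_W$ is a solution. For the second, let $\mu$ be a solution and let $(m,w)\in\mu$ with $m$ sad. Either $(m,w)\notin\mu_M$, and $m$ contributes at least $1$ to $a(\mu)$, or $(m,w)\notin\mu_W$, and $w$ contributes at least $1$ to $b(\mu)$. So there are at most $a(\mu)+b(\mu)\le s+t$ sad men.
\end{proof}

By Lemma \ref{lem:ends}, the people who are not sad have empty lists or form couples who list only each other. We discard them, leaving $n\le s+t$ men and $n$ women. From each remaining preference function we subtract a constant so that its least value is $1$. We then add $t-s$ to all values of one man, and set $k=n+t$.

These operations change neither the stable matchings of the sad people nor the functions $a$ and $b$. By Lemma \ref{lem:ends}, we now have $O_M=n+t-s$ and $O_W=n$. The budgets are thus still $A=s$ and $B=t$, and the new instance is equivalent to the old one. By Reduction Rule \ref{rr:trim}, the values of a man differ by at most $s$ and those of a woman by at most $t$. Hence all values lie in $[t+1]$.

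\paragraph{Deleting Remote Pairs.}
There may still be $\Theta(st)$ acceptable pairs. Let $\ell=\lceil\sqrt s\rceil$. Using Proposition \ref{prop:weight}, compute stable matchings
\[\lo\ \text{ minimizing }\ a+\frac{\ell}{t}\,b,\qquad\qquad \hi\ \text{ minimizing }\ a+\ell\,b .\]
As usual for parametric minimizers on a lattice \cite{Topkis78}, they are comparable.

\begin{lemma}\label{lem:nested}
We have $\lo\preceq\hi$.
\end{lemma}

\begin{proof}
By \eqref{eq:modular} we may put
\[\alpha=a(\lo)-a(\lo\wedge\hi)=a(\lo\vee\hi)-a(\hi),\qquad \beta=b(\lo\wedge\hi)-b(\lo)=b(\hi)-b(\lo\vee\hi).\]
The choice of $\lo$ gives $\alpha\le(\ell/t)\beta$, and the choice of $\hi$ gives $\alpha\ge\ell\beta$. Since $t\ge2$ and $\beta\ge0$, we get $\beta=0$. As $b$ is strictly decreasing, $\lo\wedge\hi=\lo$.
\end{proof}

Informally, moving above $\hi$ costs the men much and helps the women little, while moving below $\lo$ does the reverse. A solution may need one of these moves. We shall see that it never needs both, because undoing both harms neither side. The following pairs can block only when both moves are made.

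\begin{definition}
An acceptable pair $(m,w)$ is \emph{remote} if $m$ strictly prefers $\hi(m)$ to $w$, and $w$ strictly prefers $\lo(w)$ to $m$.
\end{definition}

\begin{rr}\label{rr:remote}
If $a(\hi)>s+\ell t$ or $b(\lo)>t+st/\ell$, return \No. Otherwise, delete all remote pairs.
\end{rr}

The deletion may create new stable matchings. The next lemma gives the control over them that we need.

\begin{lemma}\label{lem:transfer}
Let $\J$ be obtained from $\I$ by deleting all remote pairs. Then:
\begin{enumerate}
\item[(i)] $\SM(\I)\subseteq\SM(\J)$;
\item[(ii)] if $\nu\in\SM(\J)$ satisfies $\nu\preceq\hi$ or $\nu\succeq\lo$, then $\nu\in\SM(\I)$;
\item[(iii)] the two instances have the same $\mu_M$ and $\mu_W$, and hence the same budgets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to show that no $\mu\in\SM(\I)$ contains a remote pair $(m,w)$. If one did, then $(m,w)\in\mu\vee\hi$, since $m$ prefers $\hi(m)$ to $w$. As $\mu\vee\hi\succeq\lo$, the woman $w$ would weakly prefer $m$ to $\lo(w)$, a contradiction.

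For (ii), note that $\nu$ matches everybody, by (i) and Proposition \ref{prop:lattice}. Only a remote pair $(m,w)$ could block $\nu$ in $\I$. If $\nu\preceq\hi$, then $m$ prefers $\nu(m)$ to $w$. If $\nu\succeq\lo$, then $w$ prefers $\nu(w)$ to $m$. In neither case does the pair block.

Finally, the least and greatest elements of $\SM(\J)$ lie in $\SM(\I)$ by (ii). Together with (i), this gives (iii).
\end{proof}

\begin{lemma}\label{lem:exchange}
Reduction Rule \ref{rr:remote} is safe.
\end{lemma}

\begin{proof}
Suppose that $\I$ has a solution. Comparing it with the two minimizers gives $a(\hi)\le s+\ell t$ and $(\ell/t)\,b(\lo)\le s+\ell$. So the rule does not return \No, and by Lemma \ref{lem:transfer} the solution survives in $\J$.

Conversely, let $\nu$ be a solution of $\J$. By Lemma \ref{lem:transfer}(ii) we may assume that $\nu\not\preceq\hi$ and $\nu\not\succeq\lo$. Take meets and joins in $\SM(\J)$, and use \eqref{eq:modular} to define
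\begin{align*}
\alpha^+&=a(\nu\vee\hi)-a(\hi)=a(\nu)-a(\nu\wedge\hi),&
\beta^+&=b(\hi)-b(\nu\vee\hi)=b(\nu\wedge\hi)-b(\nu),\\
\alpha^-&=a(\lo)-a(\nu\wedge\lo)=a(\nu\vee\lo)-a(\nu),&
\beta^-&=b(\nu\wedge\lo)-b(\lo)=b(\nu)-b(\nu\vee\lo).
\end{align*}
By our assumption, all four numbers are positive integers. Moreover, $\alpha^+\le a(\nu)\le t$ and $\beta^-\le b(\nu)\le t$.

Both $\nu\vee\hi$ and $\nu\wedge\lo$ are stable in $\I$, by Lemmas \ref{lem:nested} and \ref{lem:transfer}(ii). The choice of $\hi$ and $\lo$ therefore gives $\alpha^+\ge\ell\beta^+$ and $\alpha^-\le(\ell/t)\beta^-$. Combining these facts, we obtain
\begin{equation}\label{eq:exchange}
\alpha^-\le\ell\le\alpha^+\qquad\text{and}\qquad\beta^+\le t/\ell\le\beta^- .
\end{equation}
Let $\nu'=(\nu\wedge\hi)\vee\lo$. Then $\nu'\succeq\lo$, so $\nu'\in\SM(\I)$. Since $(\nu\wedge\hi)\wedge\lo=\nu\wedge\lo$, it follows from \eqref{eq:modular} and \eqref{eq:exchange} that
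\[a(\nu')=a(\nu)-\alpha^++\alpha^-\le a(\nu),\qquad b(\nu')=b(\nu)+\beta^+-\beta^-\le b(\nu).\]
Hence $\nu'$ is a solution of $\I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:functional}]
All steps take polynomial time, and it only remains to count the surviving pairs. In such a pair $(m,w)$, either $m$ weakly prefers $w$ to $\hi(m)$, or $w$ weakly prefers $m$ to $\lo(w)$. The list of $m$ begins with $\mu_M(m)$, so he belongs to at most $f_m(\hi(m))-f_m(\mu_M(m))+1$ pairs of the first kind. Thus there are at most $a(\hi)+n$ pairs of the first kind, and likewise at most $b(\lo)+n$ of the second. The total is at most
\[(s+\ell t)+(t+st/\ell)+2(s+t)\le 2t\sqrt s+7t\le9t\sqrt s.\qedhere\]
\end{proof}

\subsection{Returning to Preference Lists}

Let $\I$ be the functional instance produced by Lemma \ref{lem:functional}. We turn it into an ordinary instance in two ways.

\begin{proof}[Proof of Theorem \ref{thm:kernel}(b)]
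We pad the lists with dummies, as in \cite{GRSZ}, but in a fixed order. A \emph{gap} of a person $z$ is a positive integer that is smaller than the largest value of $f_z$ and is not itself a value of $f_z$. Everybody has at most $t$ gaps. Number the men in nonincreasing order of their numbers of gaps, and do the same for the women.

Add dummy couples $(\widetilde m_i,\widetilde w_i)$ for $i\in[t]$, whose members rank each other first. A man with $g$ gaps fills them with $\widetilde w_1,\dots,\widetilde w_g$, in this order. After $\widetilde m_i$, the woman $\widetilde w_i$ lists the men with at least $i$ gaps, in the order of their numbers. Treat the women's gaps symmetrically, and increase $k$ by $t$.

All values are now positions in lists. The stable matchings are those of $\I$ extended by the dummy couples, which add $t$ to both $c_M$ and $c_W$. So the answer and the budgets are unchanged. Each side has at most $s+2t$ people, and no list is longer than $s+t+1$.

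The list of a dummy consists of at most two runs of consecutively numbered people. The list of a person with $e$ acceptable partners in $\I$ consists of at most $2e$ runs. Recording the ends of each run takes $\OO(t\sqrt s\log t)$ bits in total.
\end{proof}

Written out in full, the padding above may have length $\Theta(t^2)$. To avoid it, we use Theorem \ref{thm:sat}, whose proof does not depend on this section.

\begin{proof}[Proof of Theorem \ref{thm:kernel}(a)]
Let $E\le9t\sqrt s$ be the number of acceptable pairs of $\I$. Build a Boolean circuit with one input for each pair, indicating whether the pair is selected. Compute the OR of every prefix of every list. From these values, $\OO(E)$ gates check that nobody is selected twice and that no pair blocks. Another $\OO(E\log t)$ gates compute $c_M$ and $c_W$ and compare them with $k$.

The usual gate-by-gate translation yields a 3-CNF formula with $\OO(t\sqrt s\log t)$ clauses that is satisfiable if and only if $\I$ has a solution. Theorem \ref{thm:sat} turns it into an equivalent instance of \minBSM\ whose size and parameter are at most $(t\sqrt s)^{1+o(1)}$.
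\end{proof}

\section{Parameterized Algorithm}\label{sec:alg}

We now turn to running times.

\begin{theorem}\label{thm:alg}
The following statements hold for \minBSM.
\begin{enumerate}
\item[(a)] It can be solved in time $\OO^*(1.381^{(s+t)/2})$, and hence in time $\OO^*(1.381^t)$.
\item[(b)] It can be solved in time $\OO^*(2^{t^{1-\epsilon}})$ for some $\epsilon>0$ if and only if SH fails.
\item[(c)] If 3-SAT with $m$ clauses can be solved in time $2^{\OO(m/\sqrt{\log m})}$, then \minBSM\ can be solved in time $\OO^*\bigl(2^{\OO(t\sqrt{\log\log t}/(\log t)^{1/4})}\bigr)$.
\end{enumerate}
\end{theorem}

The hypothesis in (c) is the clause-based form of the bound announced in \cite{OpenAI26}. Kundu et al.\ \cite{Kundu26} derive subexponential algorithms for other parameterized problems from it. In particular, they use the same balance between branching and calls to 3-SAT for \textsc{MaxSAT Above Half}.

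\subsection{The Search Tree}

Apply Proposition \ref{prop:rot}, and fix an integer $\Delta\ge10$. The \emph{load} of a vertex $\rho$ is
\[a(\rho)+b(\rho)+2\indeg(\rho)+2\outdeg(\rho).\]
The procedure \texttt{Branch} handles an instance of \BC\ as follows.
\begin{enumerate}
\item If $A<0$, $B<0$ or $2|R|>A+B$, discard the instance.
\item If all loads are smaller than $\Delta$, output the instance.
\item Otherwise, pick a vertex $\rho$ of load at least $\Delta$ and make two recursive calls. In the first, delete $\rho$ and all its ancestors, and subtract their $a$-weight from $A$. In the second, delete $\rho$ and all its descendants, and subtract their $b$-weight from $B$.
\end{enumerate}
Let $c_\Delta>1$ be the root of $c^{-2}+c^{2-\Delta}=1$. Substituting $c=\Delta^{2/\Delta}$ makes the left side smaller than $1$ for large $\Delta$, so $\log c_\Delta=\OO(\log\Delta/\Delta)$.

\begin{lemma}\label{lem:branch}
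\textup{\texttt{Branch}} runs in time $\OO^*(c_\Delta^{s+t})$ and outputs at most $c_\Delta^{s+t}$ instances, each with at most $t$ vertices and all loads below $\Delta$. The input is a \Yes-instance if and only if one of the outputs is.
\end{lemma}

\begin{proof}
Step 1 is correct because every vertex uses at least $2$ units of one of the budgets. The two calls in Step 3 describe exactly the closed sets that contain $\rho$ and those that avoid it. An output instance has $|R|\le(A+B)/2\le t$.

The two calls decrease $A+B$ by amounts $d_1\ge a(\rho)+2\indeg(\rho)$ and $d_2\ge b(\rho)+2\outdeg(\rho)$. Hence $d_1,d_2\ge2$ and $d_1+d_2\ge\Delta$. By convexity,
\[c_\Delta^{-d_1}+c_\Delta^{-d_2}\le c_\Delta^{-2}+c_\Delta^{2-\Delta}=1.\]
By induction on $A+B$, the tree of calls that are not discarded has at most $c_\Delta^{A+B}$ leaves. Its depth is at most $|R|$, and initially $A+B=s+t$.
\end{proof}

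\subsection{Solving the Remaining Instances}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For (a), take $\Delta=10$. Then $z=c_\Delta^2$ satisfies $z^4=z^3+1$, so $z<1.381$. All weights are at least $2$, so a vertex of load at most $9$ has at most two neighbors. The underlying graph of an output instance is thus a disjoint union of paths and cycles. Scan these one after another, maintaining all attainable states. A state consists of the amounts spent from the two budgets, and of whether the first and the latest vertex of the current component belong to $S$. There are $\OO(t^2)$ states, so the instance is solved in time polynomial in $t$. This proves (a).

For general $\Delta$, an output instance can be expressed as a 3-CNF formula with $\OO(\Delta t)$ clauses. Use one variable for each vertex and one clause for each arc. All weights are below $\Delta$, so each budget constraint bounds a sum of at most $\Delta t$ bits. Such a bound is checked by a circuit of linear size, namely a balanced tree of binary adders followed by a comparison. Therefore, if 3-SAT is solvable in time $2^{g(m)}$ for a nondecreasing $g$, then \minBSM\ is solvable in time
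\[\OO^*\bigl(2^{\OO(t\log\Delta/\Delta)+g(\OO(\Delta t))}\bigr).\]
Taking $\Delta=\Theta((\log t)^{1/4}\sqrt{\log\log t})$ proves (c).

If SH fails, then $g(m)=\OO(m^{1-\delta})$ for some $0<\delta<1$. Taking $\Delta=\Theta(t^{\delta/2})$ makes the exponent $\OO(t^{1-\delta/2}\log t)$, which gives one direction of (b). Conversely, Theorem \ref{thm:sat} maps a formula with $m$ clauses to an instance with $t\le m^{1+o(1)}$. An $\OO^*(2^{t^{1-\epsilon}})$-time algorithm would then decide the formula in time $2^{\OO(m^{1-\epsilon/2})}$, so SH would fail.
\end{proof}

An instance with $n$ people can be solved by trying all $2^{\OO(n\log n)}$ matchings. Hence part (b) also shows that the number of people in Theorem \ref{thm:kernel}(b), and in the kernel of \cite{GRSZ}, is nearly optimal.

\begin{corollary}
Assuming SH, \minBSM\ has no kernel with $\OO(t^{1-\epsilon})$ people for any $\epsilon>0$.
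\end{corollary}

\section{Hardness}\label{sec:hardness}

We prove two theorems. The case $\theta=1$ of the first concerns all instances, and shows that the exponent $3/2$ in Theorem \ref{thm:kernel} is optimal.

\begin{theorem}\label{thm:lower}
Let $\theta\in(0,1]$ be rational and let $\epsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \minBSM\ restricted to instances with $s\le t^\theta$ has no compression to $\OO(t^{1+\theta/2-\epsilon})$ bits.
\end{theorem}

\begin{theorem}\label{thm:sat}
There is a deterministic polynomial-time reduction from 3-SAT to \minBSM\ that maps a formula with $m$ clauses to an instance whose size and target value $k$ are at most $m^{1+o(1)}$.
\end{theorem}

\subsection{From Closed Sets to Stable Matchings}

Both reductions first construct an instance of \BC. Call such an instance \emph{admissible} if $A,B\ge0$ and every vertex satisfies $a(\rho)\ge2+\indeg(\rho)$ and $b(\rho)\ge2+\outdeg(\rho)$. Realizing a poset by rotations goes back to Irving and Leather \cite{IL86}. We need a weighted version of linear size, for which we use the four-person gadget from the hardness proof in \cite{GRSZ}.

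\begin{lemma}\label{lem:realize}
An admissible instance of \BC\ can be transformed into an equivalent instance of \minBSM\ with the same budgets, whose size and target value are $\OO(1+a(R)+b(R)+A+B)$. The time taken is polynomial in this quantity.
\end{lemma}

\begin{proof}
A \emph{filler} in the list of a person $z$ is a new person who comes with a new mate. The filler ranks the mate first and $z$ second, and the mate lists only the filler. Every stable matching matches each filler to its mate. For each $\rho\in R$, create two men and two women with the following lists:
\begin{align*}
m_\rho&:\ w_\rho,\ (w_\pi\text{ for all arcs }\pi\to\rho),\ \text{fillers},\ w'_\rho; & m'_\rho&:\ w'_\rho,\ w_\rho;\\
w_\rho&:\ m'_\rho,\ (m_\pi\text{ for all arcs }\rho\to\pi),\ \text{fillers},\ m_\rho; & w'_\rho&:\ m_\rho,\ m'_\rho.
\end{align*}
By admissibility, we can choose the numbers of fillers so that the lists of $m_\rho$ and $w_\rho$ have lengths $a(\rho)$ and $b(\rho)$. Add a man $m^*$ who lists $B$ fillers and then $w^*$, and a woman $w^*$ who lists $A$ fillers and then $m^*$. Let $n$ be the total number of men, and put $k=n+A+B$.

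For $S\subseteq R$, let $\mu_S$ consist of the filler couples, the pair $(m^*,w^*)$, the pairs $(m_\rho,w'_\rho)$ and $(m'_\rho,w_\rho)$ for $\rho\in S$, and the pairs $(m_\rho,w_\rho)$ and $(m'_\rho,w'_\rho)$ for $\rho\notin S$. In each gadget, both men or both women have their first choices. Thus only a pair $(m_\rho,w_\pi)$ with $\pi\to\rho$ can block $\mu_S$, and it does so exactly when $\rho\in S$ and $\pi\notin S$. So $\mu_S$ is stable if and only if $S$ is closed.

In particular $\mu_\emptyset$ is stable, so every stable matching $\mu$ matches everybody. If $\mu$ matches a woman of a gadget outside that gadget, it does the same to a man of that gadget. Following such pairs would produce a directed cycle in $D$. Hence there are none, and $\mu=\mu_S$ for some $S$.

Finally, $c_M(\mu_S)=n+B+a(S)$ and $c_W(\mu_S)=n+A+b(R\setminus S)$. Thus $O_M=n+B$ and $O_W=n+A$, and the lemma follows.
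\end{proof}

\subsection{The Kernel Lower Bound}

We use the following form of the theorem on OR-cross-compositions of bounded cost.

\begin{proposition}[\cite{BJK14}, building on \cite{DvM14}]\label{prop:compose}
Let $L$ be an NP-hard language, $Q$ a parameterized problem, and $d,\epsilon>0$ real numbers. Fix an equivalence relation on strings that is decidable in polynomial time and divides the strings of length at most $n$ into $n^{\OO(1)}$ classes. Suppose that any $T$ equivalent instances of $L$ of length at most $n$ can be mapped in polynomial time to one instance of $Q$, with parameter at most $T^{1/d}n^{\OO(1)}$, that is a \Yes-instance if and only if one of them is. If $Q$ has a compression to $\OO(t^{d-\epsilon})$ bits, where $t$ is its parameter, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proposition}

For $L$ we take the NP-hard problem \textsc{Balanced Complete Bipartite Subgraph} \cite[GT24]{GJ79}. It asks whether a bipartite graph, both of whose sides are copies of $[n]$, contains $K_{\kappa,\kappa}$, where $1\le\kappa\le n$. Two instances are equivalent if they have the same $n$ and $\kappa$, and malformed strings form one further class.

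\paragraph{Reduction.}
We arrange the $T$ inputs in a table, a device of Dell and Marx \cite{DM12}; see also Jansen \cite{Jansen16} for kernel lower bounds for a related problem with two budgets. Our table is not square. One budget will be quadratic in the number of rows, and the other linear in the number of columns.

There are $p=\lceil T^{\theta/(2+\theta)}\rceil$ rows and $p'$ columns, where $p'\ge T/p$ is fixed below. Repeating inputs if necessary, denote them by $G_{ij}$ for $i\in[p]$ and $j\in[p']$. Put
\[\alpha_1=pn+3,\qquad\alpha_2=(n+1)\alpha_1,\qquad\alpha_3=p(n+2)+n\alpha_1+\alpha_2,\qquad\beta=p'(3n+2)+1.\]
The digraph has the following vertices, for all $i\in[p]$, $j\in[p']$ and $u,v\in[n]$:
\[\begin{array}{c|cccc}
 & x_{i,u} & x_i^* & y_{j,v} & y_j^*\\ \hline
a & \alpha_3 & n+2 & \alpha_1 & \alpha_2\\
b & \beta & \beta & 2 & n+2
\end{array}\]
Its arcs are all $x_{i,u}\to x_i^*$, all $y_j^*\to y_{j,v}$, and $x_{i,u}\to y_{j,v}$ whenever the left vertex $u$ and the right vertex $v$ are \emph{not} adjacent in $G_{ij}$.

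Given a set $S$, let $\xi$ and $\xi^*$ count the vertices of types $x_{i,u}$ and $x_i^*$ \emph{outside} $S$. Let $\eta$ and $\eta^*$ count the vertices of types $y_{j,v}$ and $y_j^*$ \emph{inside} $S$. Then
\begin{align*}
a(S)&=\alpha_3(pn-\xi)+(n+2)(p-\xi^*)+\alpha_1\eta+\alpha_2\eta^*,\\
b(R\setminus S)&=\beta(\xi+\xi^*)+2(p'n-\eta)+(n+2)(p'-\eta^*).
\end{align*}
Define $A$ and $B$ as the values of these expressions at $\xi=\eta=\kappa$ and $\xi^*=\eta^*=1$. The number $A$ does not depend on $p'$, and we set $p'=\lceil A^{1/\theta}\rceil$.

The digraph is acyclic. In the order of the table, the in-degrees are at most $0,n,pn+1,0$ and the out-degrees are at most $p'n+1,0,0,n$. So the instance is admissible. All its numbers are polynomial in $T$ and $n$, and we apply Lemma \ref{lem:realize}.

\paragraph{The Parameter.}
We have $p^2\le\alpha_3(p-1)+\alpha_2\le A=\OO(p^2n^3)$. Hence $pp'\ge p^{1+2/\theta}\ge T$, as required. Also $A\le A^{1/\theta}\le p'\le B=\OO(p'n^2)$. Therefore $s=A$, $t=B$ and $s\le t^\theta$, while
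\[t\le p^{2/\theta}n^{\OO(1)}=T^{1/(1+\theta/2)}n^{\OO(1)}.\]

\paragraph{Correctness.}
By Proposition \ref{prop:compose} with $d=1+\theta/2$, the next lemma completes the proof of Theorem \ref{thm:lower}.

\begin{lemma}
There is a closed set within both budgets if and only if some $G_{ij}$ contains $K_{\kappa,\kappa}$.
\end{lemma}

\begin{proof}
Suppose that $U$ and $V$ are the sides of a $K_{\kappa,\kappa}$ in $G_{ij}$. Let $S$ contain $y_j^*$, the vertices $y_{j,v}$ with $v\in V$, and all $x$-vertices except $x_i^*$ and the $x_{i,u}$ with $u\in U$. This set is closed and meets both budgets exactly.

Conversely, let $S$ be closed and within both budgets. This means that
\begin{align}
\alpha_1(\eta-\kappa)+\alpha_2(\eta^*-1)&\le\alpha_3(\xi-\kappa)+(n+2)(\xi^*-1),\label{eq:bA}\\
\beta(\xi+\xi^*-\kappa-1)&\le2(\eta-\kappa)+(n+2)(\eta^*-1).\label{eq:bB}
\end{align}
The left side of \eqref{eq:bA} is at least $-n\alpha_1-\alpha_2$. If $\xi<\kappa$, its right side is at most $-\alpha_3+(n+2)(p-1)$, which is smaller. So $\xi\ge\kappa$, and $\xi^*\ge1$ because $S$ is closed. The right side of \eqref{eq:bB} is less than $\beta$, which forces $\xi=\kappa$ and $\xi^*=1$.

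Now \eqref{eq:bA} gives $\alpha_2(\eta^*-1)\le n\alpha_1<\alpha_2$, so $\eta^*\le1$. Then \eqref{eq:bB} gives $\eta\ge\kappa$, and $\eta^*=1$ because $S$ is closed.

Since $\xi^*=\eta^*=1$, the $\kappa$ vertices $x_{i,u}$ outside $S$ share one index $i$, and the at least $\kappa$ vertices $y_{j,v}$ inside $S$ share one index $j$. No arc leads from the former to the latter, so they span a complete bipartite subgraph of $G_{ij}$.
\end{proof}

\subsection{An Almost Linear Reduction from 3-SAT}

It remains to prove Theorem \ref{thm:sat}. Arcs express implications, but closed sets offer no direct way to express negation. Reductions from \textsc{Clique} overcome this with a dense graph, at a quadratic cost. We instead use a sparse quadratic form on integer variables. A small value of the form forces designated pairs of variables to be nearly opposite on average, and yet its kernel is large enough to store an arbitrary solution. The PCP theorem absorbs the errors.

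\begin{proposition}[\cite{Dinur07,PY91}]\label{prop:pcp}
There are a rational constant $\gamma>0$ and a polynomial-time algorithm that maps a 3-CNF formula with $m$ clauses to an integer $K\le n$ and a graph $G$ of bounded degree on $n\le m(\log m)^{\OO(1)}$ vertices, with the following property. If the formula is satisfiable, $G$ has an independent set of size $K$. Otherwise, every independent set has size at most $K-\gamma n$.
\end{proposition}

This is Dinur's PCP theorem of quasilinear length, in its form for 3-SAT with boundedly many occurrences of each variable, followed by the textbook reduction to \textsc{Independent Set}. Taking a constant number of disjoint copies, we may assume that $n$ exceeds any fixed constant.

\paragraph{A Sparse Quadratic Form.}
Let $r=\lceil\sqrt{\log_2n}\rceil$, and let $q$ be the least power of $2$ with $q\ge4r2^r$. Put
\[N=q^r,\qquad d=q^2,\qquad\lambda=qr\le d.\]
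Then $N=n^{1+o(1)}$ and $d=n^{o(1)}$. As $\ln N=\OO(r^2)$ and $n$ is large,
\begin{equation}\label{eq:binom}
\binom qr\ge(q/r)^r\ge4^rn\ge2n\ln N.
\end{equation}

Let $\mathbb F$ be the field with $q$ elements and $\chi:\mathbb F\to\{\pm1\}$ a nontrivial additive character. Let $X=\mathbb F^r$. We identify $f\in X$ with the polynomial $f(\tau)=\sum_{j=0}^{r-1}f_j\tau^j$. Thus $f(\tau)=\langle f,u_\tau\rangle$, where $u_\tau=(1,\tau,\dots,\tau^{r-1})$. The characters of $X$ are the functions $\chi_f(v)=\chi(\langle f,v\rangle)$. On $\Omega=X\times\{\pm1\}$, define a matrix $P$ by
\[(Px)(v,\sigma)=\sum_{\tau,c\in\mathbb F}x\bigl(v+cu_\tau,\ \sigma\chi(c\tau^r)\bigr)\qquad(x\in\mathbb R^\Omega).\]
In characteristic $2$, each pair $(\tau,c)$ acts as an involution of $\Omega$. So $P$ is symmetric, has nonnegative integer entries, and has all row sums equal to $d$. We write
\[\Phi(x)=\lambda\|x\|^2-x^{\mathsf T}Px,\qquad\tot(x)=\sum_{\omega\in\Omega}x(\omega).\]

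Without the signs, $P$ describes collinearity in a Wenger graph \cite{Wenger91}, whose spectrum Cioab\u a, Lazebnik and Li \cite{CLL14} computed by counting roots of polynomials. The signs define a $2$-lift in the sense of \cite{BL06}. They are chosen to exploit the abundance of monic polynomials of degree $r$ with $r$ roots, a fact familiar from list decoding \cite{JH01}.

\begin{lemma}\label{lem:spectrum}
Let $\Gamma$ be the set of those $f\in X$ for which $\tau^r+f(\tau)$ has $r$ distinct roots in $\mathbb F$. Then $|\Gamma|=\binom qr$, and for $f\in\Gamma$ the vector $(v,\sigma)\mapsto\sigma\chi_f(v)$ is an eigenvector of $P$ with eigenvalue $\lambda$. Moreover, every $x\in\mathbb R^\Omega$ satisfies
\[\sum_{v\in X}\bigl(x(v,1)+x(v,-1)\bigr)^2-\frac{d\,\tot(x)^2}{2N}\ \le\ \Phi(x)\ \le\ d\|x\|^2.\]
\end{lemma}

\begin{proof}
A member of $\Gamma$ corresponds to a set of $r$ roots, so $|\Gamma|=\binom qr$. The $2N$ vectors $\chi_f(v)$ and $\sigma\chi_f(v)$ form an orthogonal basis of $\mathbb R^\Omega$. The sum $\sum_c\chi(cz)$ equals $q$ if $z=0$, and $0$ otherwise. Hence these vectors are eigenvectors of $P$, with respective eigenvalues
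\[q\cdot|\{\tau:f(\tau)=0\}|\qquad\text{and}\qquad q\cdot|\{\tau:\tau^r+f(\tau)=0\}|.\]
The first equals $d$ for $f=0$, and is at most $q(r-1)=\lambda-q$ otherwise. The second is at most $\lambda$, with equality for $f\in\Gamma$. All eigenvalues are nonnegative, which gives the upper bound on $\Phi$.

Let $x_0$ be the projection of $x$ onto the constant vectors, and $x_1$ its projection onto the vectors that do not depend on $\sigma$. The bounds on the eigenvalues give
\[\Phi(x)\ge(\lambda-d)\|x_0\|^2+q\|x_1-x_0\|^2\ge q\|x_1\|^2-d\|x_0\|^2.\]
The lower bound follows, since $\|x_1\|^2=\frac12\sum_v(x(v,1)+x(v,-1))^2$, $\|x_0\|^2=\tot(x)^2/(2N)$ and $q\ge2$.
\end{proof}

Next we show that eigenvectors with small entries can store $n$ arbitrary bits. Let $L=\lceil\sqrt{2\ln(4N)}\rceil$.

\begin{lemma}\label{lem:store}
One can compute in polynomial time a set $Y\subseteq X$ with $|Y|\ge n$ and the following property. For every $U\subseteq Y$ there exists $x^U\in[-L,L]^\Omega$ such that $Px^U=\lambda x^U$, $x^U(v,-1)=-x^U(v,1)$ for all $v\in X$, and
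\[|x^U(i,1)|=1\ \text{ for }i\in U,\qquad x^U(i,1)=0\ \text{ for }i\in Y\setminus U.\]
\end{lemma}

\begin{proof}
We first find a small additive subgroup $\Theta\subseteq X$ with $\Gamma+\Theta=X$, by a standard doubling argument. Start with $\Theta=\{0\}$, and let $Z=X\setminus(\Gamma+\Theta)$. Adding a generator $g$ to $\Theta$ at most doubles $|\Theta|$ and replaces $Z$ by $Z\cap(Z+g)$. The average size of this intersection over all $g\in X$ is $|Z|^2/N$, and we choose a $g$ that minimizes it. After $j$ steps,
\[|Z|/N\le(1-|\Gamma|/N)^{2^j}<\exp(-2^j|\Gamma|/N).\]
So $Z$ is empty once $2^j\ge N\ln N/|\Gamma|$, and we end with $|\Theta|\le2N\ln N/|\Gamma|$.

Let $Y$ be the subgroup $\{v\in X:\chi_f(v)=1\text{ for all }f\in\Theta\}$. By \eqref{eq:binom}, $|Y|=N/|\Theta|\ge n$. Choose a set $\Gamma_0\subseteq\Gamma$ with exactly one element in each coset of $\Theta$. Restricting the $\chi_f$ with $f\in\Gamma_0$ to $Y$ gives each character of $Y$ exactly once. For $i\in Y$ and $v\in X$, put
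\[e_i(v)=\frac1{|Y|}\sum_{f\in\Gamma_0}\chi_f(i)\chi_f(v).\]
By orthogonality of the characters of $Y$, we have $e_i(i)=1$ and $e_i(i')=0$ for all other $i'\in Y$. For the same reason, every $v\in X$ satisfies
\[\sum_{i\in Y}e_i(v)^2=\frac1{|Y|^2}\sum_{f,f'\in\Gamma_0}\chi_f(v)\chi_{f'}(v)\sum_{i\in Y}\chi_f(i)\chi_{f'}(i)=1.\]

Given $U$, take independent uniform signs $\varepsilon_i$ and let $x^U(v,\sigma)=\sigma\sum_{i\in U}\varepsilon_ie_i(v)$. By Lemma \ref{lem:spectrum}, this vector has all the required properties except possibly the bound on its entries. By Hoeffding's inequality, each event $|x^U(v,1)|>L$ has probability at most $2e^{-L^2/2}\le1/(2N)$. So some choice of signs avoids all $N$ of these events.
\end{proof}

The random signs serve only to prove that a witness exists. The reduction itself computes just $Y$.

\paragraph{An Integer Program.}
Identify $V(G)$ with a subset of $Y$. Let $h$ be the least even integer larger than $16dLN/(\gamma n)$, and put $H=hL$. Both numbers are $n^{o(1)}$.

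Call an integer vector $x\in\{-H,\dots,H\}^\Omega$ \emph{consistent} if
\[x(i,\sigma)\ge h\ \Longrightarrow\ x(i',\sigma')\ge0\]
for all adjacent vertices $i,i'$ of $G$ and all signs $\sigma,\sigma'$. Let $\cnt(x)$ be the number of pairs $(i,\sigma)\in V(G)\times\{\pm1\}$ with $x(i,\sigma)\ge h$. Define
\[\Psi(x)=\Phi(x)-4dH\tot(x)-\frac{h^2}2\cnt(x),\qquad\Psi_0=2dN-\frac{h^2}2K.\]

\begin{lemma}\label{lem:program}
If the formula is satisfiable, some consistent $x$ has $\tot(x)=0$ and $\Psi(x)\le\Psi_0$. If some consistent $x$ has $\tot(x)\le N$ and $\Psi(x)\le\Psi_0+N$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Let $U$ be an independent set of size $K$. Obtain $x$ from $hx^U$ by rounding each entry towards zero. Opposite entries remain opposite, so $\tot(x)=0$. The two entries at a vertex of $U$ are $h$ and $-h$, and the entries at the other vertices of $G$ are $0$. Thus $x$ is consistent and $\cnt(x)=K$. As $P$ is symmetric and $Px^U=\lambda x^U$, Lemma \ref{lem:spectrum} gives
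\[\Phi(x)=\Phi(x-hx^U)\le d\|x-hx^U\|^2\le2dN.\]
Hence $\Psi(x)\le\Psi_0$.

For the second claim, let $x$ be as stated, and define
\[Z=\{i\in V(G):x(i,1)+x(i,-1)\ge h\},\qquad U=\{i\in V(G)\setminus Z:\max_\sigma x(i,\sigma)\ge h\}.\]
If $i,i'\in U$ were adjacent, both entries at $i'$ would be nonnegative and one would be at least $h$. This would put $i'$ in $Z$. So $U$ is independent. A vertex outside $Z$ has at most one entry that is at least $h$, so $\cnt(x)\le|U|+2|Z|$.

Next, $-2NH\le\tot(x)\le N$, and on this interval
\[\frac{d\,\tot(x)^2}{2N}+4dH\tot(x)\le5dHN.\]
Indeed, the left side is at most $0$ when $\tot(x)\le0$, and at most $dN/2+4dHN$ otherwise. By Lemma \ref{lem:spectrum},
\[\Psi(x)\ge h^2|Z|-5dHN-\frac{h^2}2(|U|+2|Z|)=-5dHN-\frac{h^2}2|U|.\]
Comparing this with $\Psi(x)\le\Psi_0+N$ gives $\frac{h^2}2(K-|U|)\le8dHN$. Thus $K-|U|\le16dLN/h<\gamma n$, and the formula is satisfiable by Proposition \ref{prop:pcp}.
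\end{proof}

\paragraph{Reduction.}
We express the program by closed sets, using the classical encodings of integer variables by chains and of products by common successors \cite{HN94,Picard76}. Write $y_\omega=x(\omega)+H\in\{0,\dots,2H\}$, and let $C=\Psi(-H\mathbf 1)$, where $\mathbf 1$ is the all-ones vector. Expanding $\Psi$ and using $P\mathbf 1=d\mathbf 1$, we get
\begin{equation}\label{eq:expand}
C-\Psi(x)=\sum_{\omega\in\Omega}g_\omega(y_\omega)+\sum_{\{\omega,\omega'\}}2P_{\omega\omega'}\,y_\omega y_{\omega'}.
\end{equation}
The last sum runs over unordered pairs of distinct elements, and
\[g_\omega(j)=2H(d+\lambda)j-(\lambda-P_{\omega\omega})j^2+\begin{cases}h^2/2&\text{if }\omega\in V(G)\times\{\pm1\}\text{ and }j\ge H+h,\\0&\text{otherwise.}\end{cases}\]
We have $g_\omega(0)=0$. For $j\in[2H]$, the difference $g_\omega(j)-g_\omega(j-1)$ is an integer that is at least $2H(d+\lambda)-4H\lambda\ge0$. The digraph $D$ is built as follows.
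\begin{itemize}
\item For each $\omega\in\Omega$, create a chain $[\omega,1]\to[\omega,2]\to\dots\to[\omega,2H]$. The vertex $[\omega,j]$ has $a$-weight $1$ and $b$-weight $g_\omega(j)-g_\omega(j-1)$.
\item For each unordered pair of chain vertices $[\omega,j]$ and $[\omega',j']$ with $\omega\ne\omega'$ and $P_{\omega\omega'}>0$, create a \emph{product vertex} with an arc from each of the two. It has $a$-weight $0$ and $b$-weight $2P_{\omega\omega'}$.
\item For each ordered pair of adjacent vertices $i,i'$ of $G$ and all signs $\sigma,\sigma'$, add the arc $[(i',\sigma'),H]\to[(i,\sigma),H+h]$.
\end{itemize}
Arcs between chain vertices increase the second coordinate, and product vertices are sinks. So $D$ is acyclic. Put $A=2NH$ and $B=b(R)-C+\Psi_0$.

To make the instance admissible, let $\Lambda$ be $2|R|$ plus the number of arcs, and let $Q=\lceil\Lambda/N\rceil$. Define
\begin{align*}
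a'(\rho)&=Qa(\rho)+2+\indeg(\rho),& A'&=QA+\Lambda,\\
b'(\rho)&=Qb(\rho)+2+\outdeg(\rho),& B'&=QB+\Lambda.
\end{align*}
If $B'<0$, then $(D,a',b',A',B')$ is a \No-instance and we return \No. Otherwise it is admissible, and we output the instance given by Lemma \ref{lem:realize}.

\paragraph{The Size.}
There are $4NH$ chain vertices. Each row of $P$ has at most $d$ nonzero entries, so there are at most $4NdH^2$ product vertices. As $G$ has bounded degree, $\Lambda=\OO(NdH^2)$ and $Q=\OO(dH^2)$. The weights $a(\rho)$ and $b(\rho)$ are $\OO(dH^2)$, while $|C|$ and $|\Psi_0|$ are $\OO(NdH^2)$. Therefore
\[a'(R)+b'(R)+A'+|B'|\le N(dH)^{\OO(1)}=n^{1+o(1)}\le m^{1+o(1)}.\]
By Lemma \ref{lem:realize}, the same bound holds for the size and the target value of the output. The whole construction takes polynomial time.

\paragraph{Correctness.}
A closed set $S$ contains an initial segment of each chain. Let $y_\omega$ be the length of this segment, and put $x(\omega)=y_\omega-H$. The arcs of the third kind say precisely that $x$ is consistent. The set $S$ contains at most $y_\omega y_{\omega'}$ product vertices of the pair $\{\omega,\omega'\}$, so \eqref{eq:expand} gives $b(S)\le C-\Psi(x)$. Thus
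\begin{equation}\label{eq:final}
a(S)=A+\tot(x),\qquad b(R\setminus S)\ge B+\Psi(x)-\Psi_0.
\end{equation}
Conversely, every consistent $x$ arises from a closed set that attains equality in \eqref{eq:final}. It consists of the corresponding initial segments and all product vertices whose two in-neighbors lie in them.

If the formula is satisfiable, Lemma \ref{lem:program} therefore yields a closed set with $a(S)\le A$ and $b(R\setminus S)\le B$. The terms added to $Qa$ sum to $\Lambda$ over all of $R$, and so do the terms added to $Qb$. Hence $a'(S)\le A'$ and $b'(R\setminus S)\le B'$.

In the other direction, let $S$ be closed with $a'(S)\le A'$ and $b'(R\setminus S)\le B'$. Dividing by $Q$ and using $\Lambda/Q\le N$, we get $a(S)\le A+N$ and $b(R\setminus S)\le B+N$. By \eqref{eq:final}, the associated consistent vector has $\tot(x)\le N$ and $\Psi(x)\le\Psi_0+N$. So the formula is satisfiable by Lemma \ref{lem:program}. This proves Theorem \ref{thm:sat}.\qed

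\end{document}
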